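\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\bN}{\mathbf N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}
\newcommand{\la}{\lambda}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Finite growth quotients of the affine Yangian of $\mathfrak{gl}_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
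\maketitle

\begin{abstract}
We find all two-sided ideals of the affine Yangian of $\mathfrak{gl}_1$ and of
its first shift, for every central character and every irrational value of the
deformation parameter.
\end{abstract}

\section{Introduction}

The subject of this paper is the ideal structure of the deformed $W_{1+\infty}$
algebra. Recall that $W_{1+\infty}$ is the central extension $\hat\D$ of the Lie
algebra of differential operators on the circle \cite{KR}. Its subalgebra $\D^-$
of differential operators on the line is the annihilation algebra of the Lie
conformal algebra $gc_1$. Boyallian, Kac and Liberati \cite{BKL} proved that the
irreducible quasifinite highest weight $\D^-$-modules of finite growth are the
constituents of the tensor products $V^{\otimes N_1}\otimes V'^{\otimes N_2}$ of
two basic modules.

Recall also that the enveloping algebras of $\hat\D$ and $\D^-$ have
deformations $Y^0$ and $Y^1$, which depend on three numbers with
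\[
h_1+h_2+h_3=0 .
\]
The undeformed case is $h_3=0$. The algebra $Y^0$ is the \emph{affine Yangian} of
$\mathfrak{gl}_1$ \cite{AS,MO,SV,T}. The algebra $Y^1$ is its first shift
\cite{KN}, a form of the deformed double current algebra of $\mathfrak{gl}_1$
\cite{EKR,GRZ}. The Cartan subalgebra of $Y^\mu$ is generated by the coefficients
of a series
\[
\psi(z)=z^\mu(1+az^{-1}+bz^{-2}+\cdots),
\]
in which $a$ and $b$ are central. We give them arbitrary complex values and
denote the resulting algebra by $Y$. Its growth (Gelfand--Kirillov dimension) is
infinite.

After the deformation there are three basic modules in place of two. Their
tensor products give a homomorphism of $Y$ onto an algebra $A_\bN$ of difference
operators for each $\bN=(N_1,N_2,N_3)\in\ZZ_+^3$ such that
\begin{equation}\label{eq:S}
b=N_1h_2h_3+N_2h_1h_3+N_3h_1h_2,\qquad\text{and } a=0 \text{ if }\mu=0 .
\end{equation}

We prove that, when $h_1/h_2$ is irrational, these account for all ideals
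(Theorem~\ref{th:main}): \emph{the algebras $A_\bN$ are simple, and every
quotient of $Y$ by a non-zero ideal is a direct product of finitely many of
them.} Thus $Y$ is simple exactly when (\ref{eq:S}) has no solution, all its
proper quotients have finite growth, and every irreducible $Y$-module is either
faithful or a module over one of the $A_\bN$.

The algebras $A_\bN$ are not new. They come from the vector representations of
\cite{FFJMM,T}. For $\bN=(n,0,0)$ one gets spherical Cherednik algebras
\cite{KN,SV}, whose simplicity at irrational parameters is well known (see
\cite{BEG} for the rational Cherednik algebra). Two non-zero entries correspond
to the deformed Calogero--Moser systems of \cite{SeV}, and the family with three
entries is due to Gaiotto and Rap\v c\'ak \cite{GR}. For enveloping algebras of
the Virasoro and affine Lie algebras, finite growth of proper quotients and
simplicity at non-zero central charge were proved in \cite{BS,IS,PT}, and ideals
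for loop algebras are studied in \cite{PS}. We know of no earlier description of
the ideals of the affine Yangian.

The problem is reduced to the study of modules on which $\psi(z)$ acts with a
bounded number of poles. We decompose them into weight spaces, as is done for
Gelfand--Tsetlin modules (cf.\ \cite{W}). The zeros and poles of the weights
obey two combinatorial rules, which force them to separate into ``particles'' of
three types. We then remove the particles one at a time, by reversing the
coproduct used in \cite{FFJMM,GR}.

Section~\ref{sec:2} contains the definitions of $Y$ and $A_\bN$.
Section~\ref{sec:3} is combinatorial. In Section~\ref{sec:4} we compute the
annihilators of weight modules, and in Section~\ref{sec:5} we classify the ideals.

\section{The algebra $Y$ and its quotients $A_\bN$}\label{sec:2}

\subsection{The algebra $Y$}

Throughout, $h_1,h_2,h_3$ are non-zero complex numbers with sum zero and
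$h_1/h_2\notin\QQ$. We fix $\mu\in\{0,1\}$ and $a,b\in\CC$, and put
\[
\zeta(u)=\prod_{i}(u-h_i),\qquad
\varphi(u)=-\frac{\zeta(-u)}{\zeta(u)}=\prod_{i}\frac{u+h_i}{u-h_i},\qquad
\varphi_x(z)=\varphi(z-x).
\]
We have $\log\varphi_u(z)=\sum_{m\ge3}\gamma_m(u)z^{-m}$, where $\gamma_m$ is a
polynomial of degree exactly $m-3$. Let $H=\CC[p_0,p_1,\dots]$, let
$\gamma_m(p)$ be obtained from $\gamma_m(u)$ by replacing each $u^k$ by $p_k$,
and set
\[
\psi(z)=z^\mu(1+az^{-1}+bz^{-2})\exp\sum_{m\ge3}\gamma_m(p)z^{-m}.
\]
The coefficients of $z^{\mu-3},z^{\mu-4},\dots$ generate $H$ freely. We identify
a character of $H$ with the series $\la(z)$ to which it sends $\psi(z)$. The
substitution $p_k\mapsto p_k\pm x^k$ multiplies $\psi$ by $\varphi_x^{\pm1}$.

The algebra $Y$ is generated by $H$ and elements $e_k,f_k$ ($k\in\ZZ_+$). For a
polynomial $g(u_1,\dots,u_r)$, define $e(g)$ by linearity from
$e(u_1^{k_1}\cdots u_r^{k_r})=e_{k_1}\cdots e_{k_r}$, and define $f(g)$ likewise.
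The relations are, for $g,g'\in\CC[u]$,
\begin{equation}\label{eq:rel}
[p_k,e(g)]=e(u^kg),\quad [p_k,f(g)]=-f(u^kg),\quad
[e(g),f(g')]=\Res gg'\psi,
\end{equation}
where $\Res$ is the coefficient of $z^{-1}$, together with the shuffle relations
\begin{equation}\label{eq:shuffle}
\begin{aligned}
e(g)&=0\quad\text{if}\quad \Alt\big(g/\textstyle\prod_{i<j}\zeta(u_i-u_j)\big)=0,\\
f(g)&=0\quad\text{if}\quad \Alt\big(g/\textstyle\prod_{i<j}\zeta(u_j-u_i)\big)=0 .
\end{aligned}
\end{equation}
Here $\Alt$ is antisymmetrization in $u_1,\dots,u_r$. In particular,
\begin{gather}
\psi(z)e(g)=e(\varphi_u(z)g)\psi(z),\label{eq:psie}\\
e\big(\zeta(u_1-u_2)g(u_1,u_2)\big)=-e\big(\zeta(u_1-u_2)g(u_2,u_1)\big),\label{eq:quad}\\
\operatorname{Sym}_{i,j,k}\,[e_i,[e_j,e_{k+1}]]=0,\label{eq:cubic}
\end{gather}
and similarly for $f$. The last relation holds because $g=u_1-2u_2+u_3$ satisfies
(\ref{eq:shuffle}), by direct computation. For transcendental $h_1/h_2$, the
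quadratic and cubic relations are known to imply all of (\ref{eq:shuffle})
\cite{AS,T}; we do not use this.

If $g=G\prod_{i<j}\zeta(u_i-u_j)$, the antisymmetrization attached in
(\ref{eq:shuffle}) to $[e(g),f_k]$, with coefficients in $H$ on the right, is
\[
\Res_t\; t^k\psi(t)\,(\Alt G)(u_1,\dots,u_{r-1},t)\prod_{i<r}\zeta(u_i-t).
\]
So commutation with $f_k$ respects the shuffle relations, and the usual argument
gives the triangular decomposition of $Y$. Thus $H$ embeds in $Y$, and every
character of $H$ is the highest weight of an irreducible module.

\begin{lemma}\label{lem:nil}
The derivations $\ad e_0$ and $\ad f_0$ of $Y$ are locally nilpotent.
\end{lemma}

\begin{proof}
The elements killed by a power of $\partial=\ad e_0$ form a subalgebra. By
(\ref{eq:cubic}),
$\partial^2e_{k+1}=-[e_0,[e_k,e_1]]-[e_k,[e_0,e_1]]$. For $k=0$ this gives
$\partial^2e_1=0$, and by induction the subalgebra contains all $e_k$. It
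contains $H$ since $\partial p_k=-e_k$, and it contains $f_k$ since
$\partial f_k\in H$. The proof for $f_0$ is the same.
\end{proof}

\subsection{Divisors}

A \emph{divisor} on a field $K\supset\CC$ is an element $\chi=\sum n_xq^x$ of the
group ring $\ZZ[K]$. Its \emph{poles} are the $x$ with $n_x<0$. Its
\emph{degree}, \emph{norm} and \emph{moment} are $\sum n_x$, $\sum|n_x|$ and
$\sum n_xx$. We identify a quotient of monic polynomials with its divisor. Put
$q_c=q^{h_c}$ and
\[
\alpha=(1-q_1)(1-q_2)(1-q_3),
\]
so that $\varphi_x$ has divisor $q^x\alpha$. The \emph{class} of $\chi$ is
$\chi+\alpha\ZZ[K]$.

For $\{c,c',c''\}=\{1,2,3\}$ let
\[
\theta_c(u)=\frac{(u-h_{c'})(u-h_{c''})}{u(u+h_c)}
=1+\frac{h_{c'}h_{c''}}{u(u+h_c)},\qquad r_c=\frac{h_{c'}h_{c''}}{h_c}.
\]
Then $\theta_c(u-h_c)=\theta_c(u)\varphi(u)$, and the residues of $\theta_c$ at
$0$ and $-h_c$ are $r_c$ and $-r_c$. The divisor
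\[
\vartheta_c(x)=-q^x(1-q_{c'})(1-q_{c''})
\]
of $\theta_c(z-x)$ is called a \emph{$c$-particle} at $x$.

A \emph{$c$-line} is a coset of $\ZZ h_c$. The image $\deg_c\chi$ of $\chi$ in
$\ZZ[K/\ZZ h_c]$ lists the degrees of $\chi$ on the $c$-lines. These \emph{line
degrees}, and the moment, depend only on the class of $\chi$. A particle has
moment zero, and
\[
\deg_{c'}\vartheta_c(x)=\deg_{c''}\vartheta_c(x)=0,\qquad
\deg_c\vartheta_c(x)=q^x(q_{c'}-2+q_{c'}^{-1}).
\]
Since $h_{c'}$ has infinite order modulo $h_c$, the last factor is not a zero
divisor. Hence:

\medskip\noindent
$(*)$ \emph{The line degrees of a sum of particles determine, for each $c$, the
number of $c$-particles on each $c$-line. They all vanish only for the empty
sum.}

\subsection{The algebras $A_\bN$}

Put $\omega(z)=1$ if $\mu=0$ and $\omega(z)=z+a$ if $\mu=1$. Given
$\bN\in\ZZ_+^3$, let $n=N_1+N_2+N_3$, and let $c_1\le\dots\le c_n$ be the sequence
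in which $c$ occurs $N_c$ times. We call
$\omega(z)\prod_{i}\theta_{c_i}(z-x_i)$ a \emph{product of type $\bN$}. It is a
character of $H$ exactly when (\ref{eq:S}) holds. Denote by $\cS$ the set of
solutions of (\ref{eq:S}).

Consider the algebra of difference operators
$\CC(x_1,\dots,x_n)[T_1^{\pm1},\dots,T_n^{\pm1}]$, where
$x_jT_i=T_i(x_j+\delta_{ij}h_{c_i})$. For $\bN\in\cS$ set
\begin{equation}\label{eq:pi}
\begin{aligned}
\pi_\bN(\psi(z))&=\omega(z)\prod_i\theta_{c_i}(z-x_i),\\
\pi_\bN(e(g))&=\sum_iT_i\,g(x_i)\prod_{j<i}\theta_{c_j}(x_i-x_j),\\
\pi_\bN(f(g))&=-\sum_ir_{c_i}\,g(x_i)\,\omega(x_i)\prod_{j>i}\theta_{c_j}(x_i-x_j)\;T_i^{-1}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:pi}
These formulas define a homomorphism of $Y$. Its image $A_\bN$ is a domain of
finite growth.
\end{lemma}

\begin{proof}
The first two relations in (\ref{eq:rel}) follow from
$\theta_c(u-h_c)=\theta_c(u)\varphi(u)$. In $[e(g),f(g')]$ the terms with distinct
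indices cancel, since $\varphi(u)\varphi(-u)=1$. The others are the residues of
$gg'\psi$ at $x_i$ and $x_i-h_{c_i}$.

For $g$ in $r$ variables, the coefficient of $\prod T_i^{m_i}$ in $\pi_\bN(e(g))$
is a sum of values of $g$. The sum runs over the orderings of the points
$x_i+kh_{c_i}$ $(0\le k<m_i)$ in which $k$ decreases for each $i$. Exchanging
neighbouring points $u,u'$ with different $i$ changes the weight of a term by
$\varphi(u-u')$. So the sum is a multiple of the iterated residue of
$\Alt(g/\prod\zeta(u_i-u_j))$ along these strings, to which the remaining
orderings do not contribute. This proves (\ref{eq:shuffle}) for $e$, and the case
of $f$ is the same.

The ring of difference operators is a domain. All denominators in $A_\bN$ are
products of factors $x_i-x_j-y$ with $y\in\ZZ h_1+\ZZ h_2$. Hence the products of
$m$ elements from a fixed finite set involve $O(m^n)$ monomials in the $T_i$, and
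have a common denominator and numerators of degree $O(m^3)$. So the growth is
finite.
\end{proof}

Let $I_\bN=\ker\pi_\bN$. For $\eta\in H$ let $\eta^\pm\in H[t]$ be obtained by the
substitution $p_k\mapsto p_k\pm t^k$.

\begin{lemma}\label{lem:int}
(a) Every character of $H$ with values in an algebraically closed field which
vanishes on $I_\bN\cap H$ is a product of type $\bN$.

(b) Let $\fj$ be a finite intersection of ideals $I_\bN\cap H$. For either sign,
the ideal of $H[t]$ generated by $\fj$ and $\fj^\pm$ contains a monic polynomial.
\end{lemma}

\begin{proof}
Let $\CC\subset R$ be a valuation ring containing the coefficients of a product
$\sum n_yq^y$. We claim that all $x_i$ lie in $R$. Otherwise choose
$x=x_i\notin R$ with all $x_j\in xR$. The particles lying in $x+R$, translated by
$-x$ and reduced modulo the maximal ideal, have a non-zero sum by $(*)$. So
$\sum_{y\in x+R}n_y(y-x)^m$ is a unit for some $m$. Put
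\[
G(y)=(y-x)^m\prod_{y'}\frac{y-y'}{x-y'},
\]
where $y'$ runs over the points of the support outside $x+R$. Then
$\sum n_yy^kG(y)$ is $x^k$ times a unit, for every $k$. But the power sums
$\sum n_yy^j$ lie in $R$, and the coefficients of $G$ lie in $x^{\deg G}R$. This
is a contradiction for $k>\deg G$.

Thus $\CC[x_1,\dots,x_n]$ is integral over $\pi_\bN(H)$. This gives (a), and shows
that $H/\fj$ is finitely generated. For (b) it therefore suffices to show that $t$
is integral over $H$ modulo each prime containing $\fj$ and $\fj^\pm$. At such a
prime, both $\psi$ and $\psi\varphi_t^{\pm1}$ are products, by (a). Suppose that a
valuation ring $R$ contains the image of $H$ but not $t$. The particles of $\psi$
lie in $R$, so the particles of $\psi\varphi_t^{\pm1}$ outside $R$ have sum
$\pm q^t\alpha$. This contradicts $(*)$.
\end{proof}

\section{Admissible sets of divisors}\label{sec:3}

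Here all divisors are on $\CC$. Let $L=\ZZ h_1+\ZZ h_2\simeq\ZZ^2$. The
\emph{distance} between two points is the least number of steps $\pm h_c$ leading
from one to the other; it is infinite if they lie in different cosets of $L$. A
\emph{move} at $x$ replaces $\chi$ by $\chi\pm q^x\alpha$. For a \emph{segment}
$S=\{x,x+h_c,\dots,x+kh_c\}$, let $S^+$ be the segment with one more point at each
end.

We call a set $\Omega$ of divisors of bounded norm \emph{admissible} if each
$\chi\in\Omega$ has the following properties.

\begin{enumerate}
\item[(A1)] If $x$ is a pole of $\chi$, then one of the two moves at $x$ leads to
an element of $\Omega$.
\item[(A2)] If $\chi$ has negative degree on $S^+$, then some sequence of moves at
points of $S$ leads, within $\Omega$, to a divisor with a pole at an end of $S^+$.
\end{enumerate}

The intersection of an admissible set with a class is admissible.

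\begin{lemma}\label{lem:cluster}
Let $\Omega$ be an admissible set of divisors on $L$ whose supports have bounded
diameter, and let $\chi\in\Omega$. Then $\deg\chi\ge0$. If $\deg\chi=0$, then
$\chi$ is zero or a particle. If $\deg\chi=1$, then $\chi=q^y$.
\end{lemma}

\begin{proof}
We may assume that $\Omega$ lies in one class. If $\deg_c\chi\ne0$, all supports
meet a fixed $c$-line. Suppose that this happens for two values of $c$, as it does
when $\deg\chi\neq0$. Then all supports lie in a fixed finite set. By (A2) for long
segments, all line degrees of $\chi$ are non-negative, so $\deg\chi>0$. This proves
the first claim and leaves two cases. We use that the $1-q_c$ are non-associate
primes of $\ZZ[L]$, and that multiplication by a non-zero element does not decrease
the diameter of a support.

\emph{Case 1: $\deg\chi=1$, or all line degrees vanish.} If $\deg\chi=1$, each
$\deg_c\chi$ is a single line, which passes through the moment $y$ of $\chi$. So in
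both situations $\chi=(\deg\chi)q^y+\alpha B$. Suppose that $B\neq0$. Number the
$1$-lines of $L$ consecutively, and let $j_-\le j_+$ be the extreme ones meeting
$\supp B$. The restrictions of $\alpha B$ to the lines $j_--1$ and $j_++1$ are
non-zero, of degree zero. Reversing the numbering if necessary, we may assume that
$y$ lies on a line with number at most $j_+$. Then $\chi$ has a pole on the line
$j_++1$. The move given by (A1) raises $j_+$ and keeps $j_-$. Repeating it, we get
supports of unbounded diameter. Hence $B=0$.

\emph{Case 2: $\deg\chi=0$ and only one $\deg_c\chi$ is non-zero,} say
$\deg_1\chi$. Each element of $\Omega$ has the form $-(1-q_2)(1-q_3)B$, where the
supports of the $B$ have bounded diameter. A move at $x$ adds
$\pm(q^{x+h_1}-q^x)$ to $B$. Some $1$-line $\ell$ has negative degree. By (A2),
moves on $\ell$ produce poles arbitrarily far away, and they do not change $B$
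outside $\ell$. So $B$ is supported on $\ell$, for every element of $\Omega$.

The restriction of the divisor to $\ell+h_2$ is $q_2B$. A pole there would give a
move outside $\ell$, so all coefficients of $B$ are non-negative. The foremost
point $x$ of $\supp B$ in the direction $h_1$ is a pole. The move at $x$ given by
(A1) must add $q^{x+h_1}-q^x$, because the other one creates a negative
coefficient. Repeating this move gives unbounded diameters unless $B=q^x$.
\end{proof}

We shall isolate a part of a divisor as follows. Suppose that
$q^{y_j}\kappa+\chi_j\in\Omega$ for $j=1,2,\dots$, where $\kappa$ is a divisor on
$L$ and the distance from $y_j$ to $\supp\chi_j$ tends to infinity. Let $\Omega'$
be the set of divisors $\kappa'$ on $L$ such that
$q^{y_j}\kappa'+\chi_j\in\Omega$ for infinitely many $j$. Then $\Omega'$ is
admissible if $\Omega$ is. Indeed, the norm is bounded, so moves in a given segment
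form only finitely many paths without repetitions. Hence the same move in (A1), or
the same path in (A2), serves for infinitely many $j$. We call $\Omega'$ the
\emph{limit set} at $(y_j)$.

\begin{lemma}\label{lem:far}
Let $\Omega$ be a non-empty admissible set lying in one class, of degree
$\nu\in\{0,1\}$.

(a) There are $c_1,\dots,c_n$ such that, for every $R$, the set $\Omega$ contains a
divisor $\nu q^y+\sum_{i=1}^n\vartheta_{c_i}(x_i)$ whose $n+\nu$ summands are at
distance greater than $R$ from each other.

(b) If $n+\nu\le1$, all elements of $\Omega$ have this form.
\end{lemma}

\begin{proof}
Let $m$ be the largest number such that, for every $R$, some support contains $m$
points at mutual distances greater than $R$. Choose $R_0$ such that no support
contains $m+1$ points at mutual distances greater than $R_0$. Take elements of
$\Omega$ with $m$ points $y_{j1},\dots,y_{jm}$ whose mutual distances tend to
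infinity. The rest of the support is within $R_0$ of these points. So, after
passing to a subsequence, these elements are $\sum_iq^{y_{ji}}\kappa_i$ with fixed
$\kappa_i\ne0$.

In the limit set at $(y_{ji})_j$ all diameters are at most $R_0$. By
Lemma~\ref{lem:cluster}, $\deg\kappa_i\ge0$. The degrees add up to $\nu$, so the
same lemma gives (a), with $m=n+\nu$. If $m=0$, then $\Omega=\{0\}$. If $m=1$, the
diameters are bounded, and all supports lie in one coset of $L$ because some line
degree is non-zero. So (b) follows from Lemma~\ref{lem:cluster}.
\end{proof}

If $\nu=1$, the point $y$ is the moment of the class. By $(*)$ the class therefore
determines the lines of the particles in (a), and the number $N_c$ of
$c$-particles. We call these the \emph{lines of the class}, and $\bN$ its
\emph{type}.

\begin{lemma}\label{lem:isol}
For each admissible set $\Omega$ there is $R$ with the following property. Suppose
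that $\vartheta_c(x)+\varepsilon q^y\alpha+\chi\in\Omega$, where
$\varepsilon=\pm1$ and both $x$ and $y$ are at distance greater than $R$ from
$\supp\chi$. Then $(y,\varepsilon)=(x,1)$ or $(x-h_c,-1)$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples $x_j,y_j,\chi_j$ with $R\to\infty$ and with fixed
$c,\varepsilon$. We may assume that the distance from $x_j$ to $y_j$ tends to
infinity, or that $x_j-y_j=x\in L$ is constant. The limit set at $(y_j)$ then
contains $\varepsilon\alpha$, or $\vartheta_c(x)+\varepsilon\alpha$, respectively.
The classes of these divisors have $n=0$ and $n=1$. By Lemma~\ref{lem:far}(b), the
first case is impossible, and in the second
$\vartheta_c(x)+\varepsilon\alpha=\vartheta_c(x')$. This means that
$q^{x'}=q^x-\varepsilon(1-q_c)$, which leaves only the two possibilities listed.
\end{proof}

\section{Bounded weight $Y$-modules}\label{sec:4}

Let $\cO$ be a complete Noetherian local $\CC$-algebra with residue field $\CC$. (The
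reader may think of $\cO=\CC$; other rings are needed in Section~\ref{sec:5}.) A
\emph{finite part} of a $Y\otimes\cO$-module is an $H$-stable finitely generated
$\cO$-submodule. A \emph{weight module} is a $Y\otimes\cO$-module $M$ which is the
union of its finite parts. A finite commutative $\cO$-algebra is a product of
complete local rings, so $M=\bigoplus M_\la$, where $\la$ runs over the characters
of $H$. The $\la$ with $M_\la\ne0$ are the \emph{weights} of $M$.

If $W$ is a finite part, so are $\sum e_kW$ and $\sum f_kW$, because
$e_k=[p_k,e_0]$ and $f_k=-[p_k,f_0]$. The $g\in\cO[u]$ with $e(g)W=f(g)W=0$ form an
ideal by (\ref{eq:rel}), and this ideal contains a monic polynomial. Splitting the
quotient into local factors, we obtain
\[
e(g)=\sum_{x\in\CC}e^x(g),\qquad f(g)=\sum_{x\in\CC}f^x(g),\qquad
\Res g\psi=\sum_{x\in\CC}\rho^x(g),
\]
where the sums are finite on each vector. The operator $e^x(g)$ maps $M_\la$ to
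$M_{\la\varphi_x}$, the operator $f^x(g)$ maps it to $M_{\la/\varphi_x}$, and
\begin{equation}\label{eq:loc}
[e^x(g),f^y(g')]=\delta_{xy}\,\rho^x(gg').
\end{equation}
These operators make sense for all $g$ regular at $x$. We also allow $g$ to have
coefficients in the image of $\cO\otimes H$, with the convention that they act first.

On $W$, the series $\psi(z)$ acts as a rational function with a monic denominator
in $\cO[z]$, and $\rho^x$ describes its polar part at $x$. In particular each weight
$\la$ is a rational function of degree $\mu$, and the eigenvalue of $\rho^x(g)$ on
$M_\la$ is the residue of $g\la$ at $x$. We call $M$ \emph{bounded} if its weights
have bounded norm. Every weight module is a direct sum of submodules whose weights
lie in one class.

\begin{lemma}\label{lem:adm}
The set of weights of a bounded weight module is admissible.
\end{lemma}

\begin{proof}
If $\la$ has a pole at $x$, some $\rho^x(g)$ is invertible on $M_\la$. So (A1)
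follows from (\ref{eq:loc}).

To prove (A2), let $W$ be generated from a non-zero finite part of $M_\la$ by the
operators $e^x(g),f^x(g)$ with $x\in S$. Its weights are obtained from $\la$ by
moves in $S$, and by boundedness they are finite in number. By (\ref{eq:loc}), $W$
is spanned by products in which the $f$'s act before the $e$'s, and the non-zero
products have bounded length. So $W$ is a finite part. Its reduction $\bar W$
modulo the maximal ideal of $\cO$ is finite-dimensional and non-zero.

Fix $x\in S$ and a string of characters $\la_k=\la_0\varphi_x^k$ ($k\in\ZZ$). Let
$n_k=\dim\bar W_{\la_k}$. The polynomial
$(up_0-p_1)^s=\sum_i u^i\eta_i\in H[u]$ does not change under
$p_j\mapsto p_j+u^j$. Hence
$\sum_i\eta_ie^x(u^ig)=\sum_ie^x(u^ig)\eta_i$. By (\ref{eq:loc}), it follows that
$\sum_i\rho^x(u^ig)\eta_i$ has trace zero on $\bigoplus_k\bar W_{\la_k}$. The
eigenvalue of $up_0-p_1$ at $\la_k$ is that at $\la_0$ plus $k(u-x)$. By induction
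on $s$ we find that
\[
\sum_kn_kk^s(u-x)^s\la_0(u)\varphi(u-x)^k
\]
is regular at $u=x$ for all $s\ge0$. Let $d$ be the order of the pole of $\la_0$ at
$x$. Since $\varphi(0)=-1$, we get $\sum n_k(-1)^kk^s=0$ for $s<d$. So the Laurent
polynomial $\sum n_kZ^k$ is divisible by $(1+Z)^d$.

For a weight $\nu$, let $\nu^S$ be the monic rational function given by the
restriction of its divisor to $S^+$. Then
$\la_k^S=\la_0^S\big(\frac{z-x+h_c}{z-x-h_c}\big)^k$, and the fraction equals $-1$
at $z=x$. Hence $\sum n_k\la_k^S$ is regular at $x$. Therefore
$F=\sum_\nu(\dim\bar W_\nu)\,\nu^S$ has no poles in $S$. All the $\nu^S$ are monic
of the same negative degree, so $F$ is non-zero and vanishes at infinity. It must
have a pole at an end of $S^+$, and then so does some $\nu$.
\end{proof}

The regularity of $F$ is of the same nature as that of the $qq$-characters of
\cite{N}. The aim of this section is the next theorem.

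\begin{theorem}\label{th:ann}
Let $M$ be a non-zero bounded weight module whose weights lie in one class, of type
$\bN$. Then $\bN\in\cS$, and the annihilator of $M$ in $Y$ is $I_\bN$.
\end{theorem}

The idea is to send one particle to infinity along its line. Take $R$ as in
Lemma~\ref{lem:isol} for the set of weights of $M$. Fix a $c$-line $\ell$, and
write $h=h_c$, $\theta=\theta_c$. For $x\in\ell$ and a monic rational function
$\la'$, let $M(x,\la')$ be the weight space of weight $\theta(z-x)\la'(z)$. Let
$d(x,\la')$ be the distance from the ray $x-\ZZ_+h$ to $\supp\la'$. Denote by $Y'$
the algebra with $b-h_{c'}h_{c''}$ in place of $b$, and its generators by
$\psi',e',f'$.

\begin{lemma}\label{lem:dec}
If $d(x,\la')>R+5$, the map $T=e^x(1):M(x,\la')\to M(x+h,\la')$ is bijective. Use it
to identify these spaces, for fixed $\la'$, with one space $M'_{\la'}$. Then
$M'=\bigoplus M'_{\la'}$ is a bounded weight $Y'$-module. It has an endomorphism
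$\epsilon$ such that, with $X=x+\epsilon$, we have on $M(x,\la')$
\begin{equation}\label{eq:dec}
\begin{aligned}
\psi(z)&=\theta(z-X)\psi'(z),\\
e(g)&=Tg(X)+e'\big(g(u)\theta(u-X)\big),\\
f(g)&=-r_c\,g(X)\psi'(X)T^{-1}+f'(g),
\end{aligned}
\end{equation}
provided that $d(x,\la')>2R+7$. The same holds for the ray $x+\ZZ_+h$.
\end{lemma}

\begin{proof}
Let $\la$ and $\la^\pm$ be the weights with the particle at $x$ and $x\pm h$. Call
$y$ \emph{inner} if it is within distance $R$ of $\supp\la'$. By
Lemma~\ref{lem:isol}, the only operators $e^y,f^y$ with $y$ not inner which can be
non-zero on $M_\la$ are $e^x$ and $f^{x-h}$; similarly for $\la^\pm$. Hence
\[
f^x(g')e^x(g)=-\rho^x(gg')\ \text{ on }M_\la,\qquad
e^x(g)f^x(g')=\rho^x(gg')\ \text{ on }M_{\la^+}.
\]
Both weights have a simple pole at $x$, so $\rho^x(1)$ is invertible on both spaces.
Thus $T$ and $f^x(1)$ are bijective. Put $\beta(g)=\rho^x(1)^{-1}\rho^x(g)$ on
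$M_\la$. The first identity gives $e^x(g)=T\beta(g)$ and $f^x(g)T=-\rho^x(g)$, and
then $\beta(gg')=\beta(g)\beta(g')$. So $\beta(g)=g(X)$ with $X=\beta(u)$, and the
polar part of $\psi(z)$ at $x$ is $\rho^x(1)/(z-X)$. The eigenvalue of $X$ is $x$.

By (\ref{eq:psie}),
\[
T^{-1}\psi(z)T=\varphi(z-X)\psi(z)\quad\text{on }M_\la .
\]
The left side is regular at $x+h_{c'}$ and $x+h_{c''}$, by (\ref{eq:loc}) on
$M_{\la^+}$. So $\psi(z)$ is divisible there by $z-X-h_{c'}$ and $z-X-h_{c''}$.
Comparing the poles at $x+h$, we get $T^{-1}XT=X+h$. The same formula for $\la^-$
shows that $(z-X+h)\psi(z)$ is regular at $x-h$. Therefore
$\psi'(z)=\psi(z)/\theta(z-X)$ is regular at all points which are not inner. Both
$\psi'(z)$ and $\epsilon=X-x$ commute with $T$.

Let $y$ be inner, and take $d(x,\la')>2R+7$, so that the above also applies after a
move at $y$. The polar part of (\ref{eq:psie}) at $z=x$ gives
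\[
\rho^x(k)e^y(g)=e^y\big(\varphi(X-u)g\big)k(X)\rho^x(1)\qquad(k\in\CC[u]).
\]
Taking $k=1$ and $k=u$, we see that $X$ commutes with $e^y(g)$. Similarly it commutes
with $f^y(g)$. By (\ref{eq:loc}), $T$ commutes with $f^y(g)$, and by
(\ref{eq:quad}) we have $e^y(g)T=Te^y(\varphi(u-X)g)$. Hence the operators
\[
e'(g)=\sum_{y\text{ inner}}e^y\big(g(u)/\theta(u-X)\big),\qquad
f'(g)=\sum_{y\text{ inner}}f^y(g)
\]
commute with $T$ and $\epsilon$, and so act on $M'$. Formulas (\ref{eq:dec}) are now
clear.

To check a relation of $Y'$ on a given vector, place $x$ far enough along the ray.
Relations (\ref{eq:rel}) follow from those of $Y$ and the regularity of $\psi'$ near
$x$. On the finite parts involved, $e'(g)=e(gs)$ for a single polynomial $s(u)$ with
coefficients in $\cO[X]$, which approximates $1/\theta(u-X)$ away from the particle
and zero near it. For $g$ in $r$ variables we thus have
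$e'(g)=e(g\,s(u_1)\cdots s(u_r))$. The extra factor is symmetric, so
(\ref{eq:shuffle}) holds for $e'$, and likewise for $f'$. The direction of the ray
played no role.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ann}]
By Lemmas~\ref{lem:adm} and~\ref{lem:far}, some weight is a product of type $\bN$,
so $\bN\in\cS$. We use induction on $n=N_1+N_2+N_3$. If $n=0$, the only weight is
$\omega$, by Lemma~\ref{lem:far}(b). Then all $e_k,f_k$ act by zero, and
$\psi(z)$ acts as $\omega(z)$ by (\ref{eq:rel}), as required.

Let $n\ge1$. Let $c$ be the least index with $N_c>0$, and let $\bN'$ be obtained by
lowering $N_c$ by one. Fix a coset $C$ of $L$ containing a $c$-line of the class.
Fix also an additive map $\tau:\CC\to\QQ$ with $\tau(h_c)=1$ and
$\tau(h_{c'})=\tau(h_{c''})=-\frac12$.

\emph{Step 1.} Call a weight \emph{$t$-escaping} if it is a product, and its
$c$-particles in $C$ can be numbered so that
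\begin{equation}\label{eq:esc}
\tau(x_1)\le-t,\qquad \tau(x_i)\ge\tau(x_1)+t\quad(i>1),
\end{equation}
or so that the same holds for $-\tau$. Every non-zero bounded weight module in our
class has $t$-escaping weights, for every $t$. Indeed, take a weight as in
Lemma~\ref{lem:far}(a) with very distant summands. If $C$ contains several
$c$-particles, their values of $\tau$ are very different, since their lines are
fixed. Then the first or the last of them will do. If there is only one, it can be
shifted a long way in either direction, by (A1) and Lemma~\ref{lem:isol}.

Let $t$ be large, depending only on $R$ and the class. Take a $t$-escaping weight
$\theta(z-x_1)\la_0'(z)$ of $M$, and suppose that (\ref{eq:esc}) holds. Apply
Lemma~\ref{lem:dec} to the line $\ell$ of $x_1$. The module $M'$ has the weight
$\la_0'$, and its weights lie in one class, of type $\bN'$. By induction its
annihilator is $I_{\bN'}$. By Lemma~\ref{lem:int}(a), all its weights are products.

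\emph{Step 2.} Write $w\in Y$ as a noncommutative polynomial in the generators.
Substitute (\ref{eq:dec}), with an indeterminate $\mathsf x$ in place of $X$ and
with $\mathsf xT=T(\mathsf x+h)$, and expand at $\mathsf x=\infty$. The result is
\[
\sum_mT^mw_m(\mathsf x),\qquad w_m(\mathsf x)\in Y'((\mathsf x^{-1})).
\]
Formulas (\ref{eq:pi}) are obtained from (\ref{eq:dec}) by taking $\mathsf x$ as the
first variable and applying $\pi_{\bN'}$. So $w\in I_\bN$ if and only if all
coefficients of all $w_m$ lie in $I_{\bN'}$, that is, kill $M'$.

For $v\in M'_{\la'}$, the series $w_m(\mathsf x)v$ is the expansion of a rational
function. Its denominator can be chosen monic over $\cO$, with a reduction whose
roots are within a distance from $\supp\la'$ depending only on $w$ and $R$. Each
generator shifts $x$ by at most one step and enlarges $\supp\la'$ by at most $R+1$
steps. Hence there is a number $D(w)$, independent of $\la'$, such that
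\[
wv=\sum_mT^mw_m(X)v\quad\text{for }v\in M(x,\la'),\quad d(x,\la')>D(w).
\]
The terms of this sum lie in different weight spaces. If $w$ kills $M$, each
$w_m(\mathsf x)v$ vanishes at $x+\epsilon$ for infinitely many $x\in\CC$. It is then
zero, and so $w\in I_\bN$. Conversely,
\begin{equation}\label{eq:kill}
w\in I_\bN\ \text{ implies }\ wM(x,\la')=0\ \text{ whenever }d(x,\la')>D(w).
\end{equation}

\emph{Step 3.} We now remove the dependence on $w$. Let $\Sigma$ be the set of
points $y\in C$ with $\tau(y)<\tau(x_1)+t/2$ which are within distance $3$ of a
$c$-line of the class. Since $t$ is large, $\Sigma$ is far from the lines of the
other two types and from the zero of $\omega$. Let $\Psi$ be the set of weights of
$M'$ whose support misses $\Sigma$. It contains $\la_0'$. The weights of $M'$ are
products on the lines of the class. So, for $\la'\in\Psi$ and $x\in x_1-\ZZ_+h$, we
have $d(x,\la')>2R+7$, and $d(x,\la')\to\infty$ as $\tau(x)\to-\infty$, uniformly in
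$\la'$.

We claim that if $\la'\in\Psi$ and $\la'\varphi_y$ is a weight of $M'$, then
$\la'\varphi_y\in\Psi$. Otherwise, let $s$ be a point of $\Sigma$ in its support with
the least value of $\tau$. Only $c$-particles contribute in $\Sigma$, and the point of
$\vartheta_c(x)$ with the least $\tau$ is the pole $x-h$. So $s$ is a pole and lies on
a $c$-line of the class. On $\Sigma$ the divisor of $\la'\varphi_y$ is that of
$\varphi_y$, so $s=y+h_i$ for some $i$. But then the zero $y-h$ of $\varphi_y$ lies in
$\Sigma$ and has a smaller value of $\tau$, a contradiction.

Next we show that each $w\in I_\bN$ kills $M(x,\la')$ for all $\la'\in\Psi$ and
$x\in x_1-\ZZ_+h$. By Lemma~\ref{lem:nil} and induction, we may assume this for
$[e_0,w]$. By (\ref{eq:kill}) it holds for $w$ when $\tau(x)$ is sufficiently
negative. Suppose that it holds at $x-h$, and let $v\in M(x,\la')$. Put
$v_1=T^{-1}v$. By (\ref{eq:dec}) and the claim, $e_0v_1=v+v_2$, where $v_2$ lies in
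the sum of the spaces $M(x-h,\la'')$ with $\la''\in\Psi$. Thus
\[
wv=e_0wv_1-[e_0,w]v_1-wv_2=0 .
\]
In particular $I_\bN$ kills $M(x_1,\la_0')$.

If (\ref{eq:esc}) holds for $-\tau$, we argue in the same way with the ray
$x+\ZZ_+h$ and with $f_0$ in place of $e_0$. The term $-r_c\psi'(X)T^{-1}$ of $f_0$
is invertible. The point of $\vartheta_c(x)$ with the greatest $\tau$ is a pole,
while that of $\varphi_y^{-1}$ is a zero.

\emph{Step 4.} The vectors killed by $I_\bN$ form a submodule $M^0$, which contains
all $t$-escaping weight spaces. So $M/M^0$ has no $t$-escaping weights, and it is
zero by Step 1. Together with Step 2 this proves the theorem.
\end{proof}

\section{Two-sided ideals of $Y$}\label{sec:5}

We come to the main result.

\begin{theorem}\label{th:main}
Let $h_1/h_2\notin\QQ$, $\mu\in\{0,1\}$ and $a,b\in\CC$.

(a) The ideals $I_\bN$ $(\bN\in\cS)$ are non-zero, maximal and pairwise distinct.

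(b) Every non-zero proper ideal of $Y$ is an intersection of finitely many of them.
\end{theorem}

To apply Theorem~\ref{th:ann}, we must show that a proper quotient of $Y$ has enough
weight modules, and that they are bounded. Fix a non-zero ideal $I$. For
$G\in H[u_1,\dots,u_r,w_1,\dots,w_s]$ define $\langle G\rangle\in Y$ by linearity from
\[
\langle u_1^{k_1}\cdots u_r^{k_r}w_1^{l_1}\cdots w_s^{l_s}\eta\rangle
=e_{k_1}\cdots e_{k_r}f_{l_1}\cdots f_{l_s}\eta\qquad(\eta\in H).
\]
These elements span $Y$. Let $\fa_{r,s}$ be the ideal of all $G$ such that
$\langle GG'\rangle\in I$ for every $G'$.

\begin{lemma}\label{lem:meet}
We have $I\cap H\neq0$.
\end{lemma}

\begin{proof}
Put $Z=\prod_{i<j}\zeta(u_i-u_j)\prod_{i<j}\zeta(w_j-w_i)$. By (\ref{eq:shuffle}),
$\langle G\rangle$ depends only on the antisymmetrization $\bar G$ of $G/Z$ in both
sets of variables. We can write $\bar G=A_G/Z_0$, where $A_G$ is an antisymmetric
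polynomial and $Z_0$ is a fixed symmetric one.

Take a non-zero eigenvector of $\ad p_0$ in $I$. It is a sum of terms with the same
$r-s$. Let $\langle G\rangle$ be the term with the largest $r$ such that
$\bar G\ne0$. The operator $\ad p_k$ multiplies each term by
$\sum u_i^k-\sum w_j^k$. These sums generate the algebra of all polynomials which are
symmetric in each set of variables and become independent of $t$ on setting
$u_1=w_1=t$ \cite{St}. Hence, with $\Theta=\prod_{i,j}(u_i-w_j)$ and any symmetric
$P$, some polynomial in the $\ad p_k$ multiplies $G$ by $\Theta P$ and kills the lower
terms. So $\langle\Theta PG\rangle\in I$, and we may allow $P$ to have coefficients in
$H$. Now $\langle\Theta A_G^2G'\rangle=\langle\Theta A_GA_{G'}G\rangle$ for all $G'$.
Therefore $0\ne\Theta A_G^2\in\fa_{r,s}$.

Next, let $0\ne G\in\fa_{r,s}$ with $s\ge1$. For polynomials in one more variable $t$,
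define $\langle\,\cdot\,\rangle_1$, $\langle\,\cdot\,\rangle_2$ and
$\langle\,\cdot\,\rangle_3$ by letting $t^k$ stand for a factor $e_k$. It is placed,
respectively, in front, between the $e$'s and the $f$'s, and between the $f$'s and
$\eta$. Then $\langle GG'\rangle_1$ and $\langle G^+G'\rangle_3$ lie in $I$ for all
$G'$. By (\ref{eq:quad}),
\[
\langle G_1G'\rangle_2-\langle G_1G'\rangle_3\in I,\qquad\text{where }
G_1=GG^+\prod_i\zeta(u_i-t).
\]
This difference is computed by commuting $e_k$ with each of the $f$'s. Take
$G'=t^k\prod_{j<s}(t-w_j)\,G''$, with $G''$ independent of $t$ and $w_s$. Only the last
commutator survives, and we obtain
\[
\Res_t\ t^k\psi(t)\,G_1|_{w_s=t}\prod_{j<s}(t-w_j)\ \in\ \fa_{r,s-1}.
\]
Here $G_1|_{w_s=t}\ne0$. For large $k$ the residue is non-zero, because it is a
non-trivial linear combination of coefficients of $\psi$ that do not occur in $G_1$.
So we can lower $s$ to zero. Commuting $f_k$ with the $e$'s lowers $r$ in the same way.
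Hence $I\cap H=\fa_{0,0}\ne0$.
\end{proof}

Given $m\ge1$, put $Q(u)=u^{2m}\prod_i(u^2-h_i^2)$. Let $Q_{r,s}$ be the product of
$Q(y-y')$ over all pairs $\{y,y'\}$ of distinct variables among
$u_1,\dots,u_r,w_1,\dots,w_s$. Let $\Xi_{r,s}$ be the space of all
$\langle Q_{r,s}G\rangle$ with $G\in\CC[u,w]$.

\begin{lemma}\label{lem:Xi}
There are $m$ and $K$ such that $\Xi_{r,s}\subset I$ whenever $r\ge K$ or $s\ge K$.
\end{lemma}

\begin{proof}
Let $0\ne G\in I\cap H$ be a polynomial of degree $d$ in $p_0,\dots,p_k$, with
$k\ge1$. Let $K>kd+k+d$. By (\ref{eq:quad}), the ideal
$\fb=\{G':ZG'\in\fa_{K,0}\}$ is stable under permutations of $u_1,\dots,u_K$.
Inserting $G$ between two of the $e$'s, we see that $\fb$ contains
\[
G_J=G\Big(p_0+|J|,\ p_1+\sum_{j\in J}u_j,\ \dots,\ p_k+\sum_{j\in J}u_j^k\Big)
\]
for every subset $J\subset\{1,\dots,K\}$.

Suppose that the $G_J$ have a common zero $(p,u)$ with distinct $u_j$. For some $l$
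with $k\le l\le k+d$, the polynomial
$P(t_1,\dots,t_l)=G(p_0+l,p_1+\sum t_i,\dots,p_k+\sum t_i^k)$ is non-zero, since the
first $k$ power sums are algebraically independent. Then $P\prod_{i<j}(t_i-t_j)$ has
degree less than $K$ in each variable and vanishes on $\{u_1,\dots,u_K\}^l$. This is
impossible. By the Nullstellensatz, $\fb$ contains a power of
$\prod_{i<j}(u_i-u_j)$. So $\Xi_{K,0}\subset I$ for large $m$. The same argument gives
$\Xi_{0,K}\subset I$, and the lemma follows.
\end{proof}

Fix such $m$ and $K$. Let $B=H[u_1,\dots,u_r,w_1,\dots,w_s]$. Define a left $H$-linear
map $\xi:B\to Y$ by $\xi(G)=\langle Q_{r,s}G\rangle$ for $G\in\CC[u,w]$. Put
\[
\Pi(t)=\sum_k\Pi_kt^k=\prod_iQ(t-u_i)\prod_jQ(t-w_j).
\]
For all $G\in B$ and $j\ge0$ we have
\begin{equation}\label{eq:xi}
\sum_ke_{k+j}\,\xi(\Pi_kG)\in Y\Xi_{r+1,s},\qquad
\sum_kf_{k+j}\,\xi(\Pi_kG)\in Y\Xi_{r,s+1}.
\end{equation}
In the second formula, $f$ can be moved past the $e$'s because $\Pi$ is divisible by
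each $t-u_i$. Taking a commutator, we get
\begin{equation}\label{eq:xipsi}
\xi\big(G\cdot\Res_t t^j\,\Pi(t)^2\psi(t)\big)\in Y\Xi_{r+1,s}+Y\Xi_{r,s+1}.
\end{equation}

\begin{lemma}\label{lem:bdd}
The weights of all weight modules killed by $I$ have uniformly bounded norm.
\end{lemma}

\begin{proof}
Let $W$ be a non-zero finite part of $M_\la$. Choose $r,s$ with $\Xi_{r,s}W\ne0$ and
$r+s$ maximal; then $r,s<K$. The elements of $\cO\otimes B$ all of whose multiples $G$
satisfy $\xi(G)W=0$ form a proper ideal. The quotient by this ideal is integral over
$\cO$, since $M$ is a weight module, so it has a $\CC$-point. This point consists of a
character $\nu$ of $H$ and values $x_i,y_j$ of $u_i,w_j$. By (\ref{eq:rel}),
$\nu=\la\prod\varphi_{x_i}\prod\varphi_{y_j}^{-1}$. By (\ref{eq:xipsi}), $\Pi^2\nu$ is
a polynomial. So $\la$ has at most $(r+s)(2\deg Q+3)$ poles, counted with multiplicity.
Its degree is $\mu$, so its norm is bounded.
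\end{proof}

\begin{lemma}\label{lem:enough}
Let $E$ be a quotient of $Y$, and $B$ a polynomial ring over $H$ in finitely many
variables. Let $\xi:B\to E$ be left $H$-linear, and let $\Pi\in B[t]$ be monic. Suppose
that the two sums in (\ref{eq:xi}) vanish for all $G$ and $j$. If $y\in E$ kills all
weight modules over $E$, then $y\,\xi(B)=0$.
\end{lemma}

\begin{proof}
Let $P$ be the $E\otimes B$-module generated by a vector $v$, subject to the relations
\[
(\eta\otimes1)v=(1\otimes\eta)v\quad(\eta\in H),\qquad
e(t^j\Pi)v=f(t^j\Pi)v=0\quad(j\ge0).
\]
The rule $(y'\otimes G)v\mapsto y'\xi(G)$ defines an $E$-linear map $P\to E$. So it is
enough to prove that $yP=0$. The elements $\Res t^j\Pi^2\psi\in B$ kill $v$, and hence
$P$. They express each coefficient of $\psi$ of large index through earlier ones and the
coefficients of $\Pi$. So $B$ acts through a finitely generated algebra $\bar B$.

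Call an $H$-stable finitely generated $\bar B$-submodule $W\subset P$ \emph{good} if
some monic $\Pi'\in\bar B[t]$ satisfies $e(t^j\Pi')W=f(t^j\Pi')W=0$ for all $j$. Thus
$\bar Bv$ is good. If $W$ is good, then so is $W'=\sum e_kW$. Indeed, $W'$ is $H$-stable
and finitely generated, and $f(t^j\Pi'^2)W'=0$ by (\ref{eq:rel}). By (\ref{eq:quad}),
$e(g)W=0$ for all $g$ in the ideal of $\bar B[u_1,u_2]$ generated by $\Pi'(u_2)$ and
$\zeta(u_1-u_2)\Pi'(u_1)$. The quotient by this ideal is finite over $\bar B$, so the
ideal contains a monic polynomial in $u_1$. In the same way $\sum f_kW$ is good. Hence
$P$ is a sum of good submodules.

Consequently $P\otimes_{\bar B}\cO$ is a weight module over $E$, for each completion
$\cO$ of $\bar B$ at a maximal ideal. These modules are killed by $y$, and $P$ embeds in
their product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\cI\supset I$ be the intersection of the annihilators of all weight modules killed
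by $I$. By Lemma~\ref{lem:bdd} these modules are bounded. Only finitely many types occur
in them, since a class with $n$ particles has weights of norm $4n+\mu$ by
Lemma~\ref{lem:far}(a). By Theorem~\ref{th:ann}, $\cI$ is the intersection of a finite,
possibly empty, family of ideals $I_\bN$. To prove (b) we show that $\cI=I$.

Let $J_k$ be the ideal generated by $I$ and all $\Xi_{r,s}$ with $r+s\ge k$. Then
$J_0=Y$, and $J_{2K}=I$ by Lemma~\ref{lem:Xi}. For $r+s=k$, formula (\ref{eq:xi}) allows
us to apply Lemma~\ref{lem:enough} to $E=Y/J_{k+1}$. This gives
$\cI J_k\subset J_{k+1}$. Hence $\cI^{2K}\subset I$.

Put $\fj=\cI\cap H$. The ideal $\fa_{1,0}\subset H[t]$ contains $\fj^{2K}$ and
$(\fj^+)^{2K}$. By Lemma~\ref{lem:int}(b) it contains a monic polynomial, and so does
$\fa_{0,1}$. Let $\Pi$ be the product of these two polynomials. Then
Lemma~\ref{lem:enough} applies to $E=Y/I$, $B=H$ and the natural map $\xi$. It gives
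$\cI\subset I$, which proves (b).

The ideal $I_\bN$ is proper. It is non-zero, because $\pi_\bN(H)$ has finite
transcendence degree. By Lemma~\ref{lem:int}(a), the characters of $H$ vanishing on
$I_\bN\cap H$ are exactly the products of type $\bN$. By $(*)$, a product has only one
type. So $I_\bN\subset I_{\bN'}$ implies $\bN=\bN'$. Now (a) follows from (b).
\end{proof}

\begin{corollary*}
The algebra $Y$ is simple if and only if (\ref{eq:S}) has no solution in $\ZZ_+^3$. If
$h_1/h_2$ is not a quadratic irrationality, $Y$ has at most one non-zero proper ideal.
\end{corollary*}

Indeed, in the latter case $h_2h_3$, $h_1h_3$ and $h_1h_2$ are linearly independent over
$\QQ$. Lemma~\ref{lem:pi} and the Chinese remainder theorem give:

\begin{corollary*}
Each $A_\bN$ is a simple domain. Every quotient of $Y$ by a non-zero ideal is a finite
direct product of algebras $A_\bN$, and has finite growth. The two-sided ideals of $Y$
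satisfy the ascending chain condition.
\end{corollary*}

\begin{corollary*}
The primitive ideals of $Y$ are $0$ and the $I_\bN$. An irreducible $Y$-module is either
faithful, or it is a module over exactly one $A_\bN$ and has finite growth.
\end{corollary*}

The ideal $0$ is primitive because, by Lemma~\ref{lem:int}(a), an irreducible module whose
highest weight is not a product is faithful. The central elements $a,b$ act by scalars on
irreducible modules, so this corollary also lists all primitive ideals of $Y^0$ and $Y^1$.

\begin{remark*}
The condition $h_1/h_2\notin\QQ$ cannot be dropped, since at suitable rational parameters
the spherical Cherednik algebras are not simple. We have not treated that case. We also
have not proved that every faithful $Y$-module has infinite growth.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{AS} N. Arbesfeld and O. Schiffmann, {\em A presentation of the deformed
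$W_{1+\infty}$ algebra}, in: Symmetries, integrable systems and representations,
Springer Proc. Math. Stat. {\bf 40} (2013), 1--13.

\bibitem{BEG} Yu. Berest, P. Etingof and V. Ginzburg, {\em Cherednik algebras and
differential operators on quasi-invariants}, Duke Math. J. {\bf 118} (2003), 279--337.

\bibitem{BS} R. Biswal and S. J. Sierra, {\em Ideals in enveloping algebras of affine
Kac--Moody algebras}, Algebra Number Theory {\bf 19} (2025); arXiv:2112.08334.

\bibitem{BKL} C. Boyallian, V. G. Kac and J. I. Liberati, {\em Finite growth
representations of infinite Lie conformal algebras}, J. Math. Phys. {\bf 44} (2003);
math/0210161.

\bibitem{EKR} P. Etingof, D. Kalinov and E. Rains, {\em New realizations of deformed
double current algebras and Deligne categories}, Transform. Groups {\bf 28} (2023).

\bibitem{FFJMM} B. Feigin, E. Feigin, M. Jimbo, T. Miwa and E. Mukhin, {\em Quantum
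continuous $\mathfrak{gl}_\infty$: semiinfinite construction of representations},
Kyoto J. Math. {\bf 51} (2011), 337--364.

\bibitem{GR} D. Gaiotto and M. Rap\v c\'ak, {\em Miura operators, degenerate fields and
the M2-M5 intersection}, J. High Energy Phys. (2022), no. 1, 086.

\bibitem{GRZ} D. Gaiotto, M. Rap\v c\'ak and Y. Zhou, {\em Deformed double current
algebras, matrix extended $W_\infty$ algebras, coproducts, and intertwiners from the
M2-M5 intersection}, arXiv:2309.16929.

\bibitem{IS} N. K. Iyudu and S. J. Sierra, {\em Enveloping algebras with just infinite
Gelfand--Kirillov dimension}, Ark. Mat. {\bf 58} (2020); arXiv:1905.07507.

\bibitem{KR} V. G. Kac and A. Radul, {\em Quasifinite highest weight modules over the Lie
algebra of differential operators on the circle}, Comm. Math. Phys. {\bf 157} (1993),
429--457.

\bibitem{KN} R. Kodera and H. Nakajima, {\em Quantized Coulomb branches of Jordan quiver
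gauge theories and cyclotomic rational Cherednik algebras}, Proc. Sympos. Pure Math.
{\bf 98} (2018), 49--78.

\bibitem{MO} D. Maulik and A. Okounkov, {\em Quantum groups and quantum cohomology},
Ast\'erisque {\bf 408} (2019).

\bibitem{N} N. Nekrasov, {\em BPS/CFT correspondence: non-perturbative Dyson--Schwinger
equations and $qq$-characters}, J. High Energy Phys. (2016), no. 3, 181.

\bibitem{PS} A. V. Petukhov and S. J. Sierra, {\em Ideals in enveloping algebras of loop
algebras}, arXiv:2610.22040.

\bibitem{PT} T. A. Pham and H. Tan, {\em Nonzero central quotients of the Virasoro
enveloping algebra are simple}, arXiv:2611.33310.

\bibitem{SV} O. Schiffmann and E. Vasserot, {\em Cherednik algebras, W-algebras and the
equivariant cohomology of the moduli space of instantons on $\mathbb A^2$}, Publ. Math.
IH\'ES {\bf 118} (2013), 213--342.

\bibitem{SeV} A. N. Sergeev and A. P. Veselov, {\em Deformed quantum Calogero--Moser
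problems and Lie superalgebras}, Comm. Math. Phys. {\bf 245} (2004), 249--278.

\bibitem{St} J. R. Stembridge, {\em A characterization of supersymmetric polynomials},
J. Algebra {\bf 95} (1985), 439--444.

\bibitem{T} A. Tsymbaliuk, {\em The affine Yangian of $\mathfrak{gl}_1$ revisited},
Adv. Math. {\bf 304} (2017), 583--645.

\bibitem{W} B. Webster, {\em Gelfand--Tsetlin modules in the Coulomb context},
arXiv:1904.05415.

\end{thebibliography}
\end{document}
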